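\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\lfr}{\mathfrak{l}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\nfr}{\mathfrak{n}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
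\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\Rv}{R_{\mathrm{van}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Density of Fuchsian systems]{On the density of Fuchsian systems among logarithmic $G$-connections on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple simply connected groups $G$ for which the Riemann--Hilbert problem with prescribed generic semisimple exponents is generically solvable. Consider the homomorphisms $\pi_1(\PP^1-D)\to G$ with the prescribed local monodromy whose centralizer is the centre of $G$. The monodromies of Fuchsian systems are dense among these, for all generic exponents, if and only if $G$ is not of type $B_n$ $(n\geq 3)$ or $F_4$. For $\Spin(2n+1)$ we give exponents for which there are exactly $2^{n-1}$ homomorphisms up to conjugacy, of which exactly $\binom{n}{\lfloor n/2\rfloor}$ come from Fuchsian systems.
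\end{abstract}

\maketitle
\small
\tableofcontents
\normalsize

\section{Introduction}

Let $G$ be a simple simply connected complex algebraic group with Lie algebra $\gfr$, maximal torus $T$ and Weyl group $W$. Let $D=\{z_1,\dots,z_s\}\subset\PP^1$ with $s\geq 3$. Fix non-zero elements $\bth=(\theta_1,\dots,\theta_s)$ of $\tfr=\mathrm{Lie}(T)$, and write $O_i$ for the adjoint orbit of $\theta_i$. In a coordinate for which $\infty\notin D$, a {\em Fuchsian system with exponents $\bth$} is a connection
\[
d+\sum_i \xi_i\,\frac{dz}{z-z_i},\qquad \xi_i\in O_i,\qquad \xi_1+\dots+\xi_s=0,
\]
on the trivial $G$-bundle. We call $\bth$ {\em generic} if
\begin{enumerate}
\item[(G1)] no root takes a non-zero integer value on any $\theta_i$, and
\item[(G2)] $\sum_i\varpi(w_i\theta_i)\notin\ZZ$ for every fundamental weight $\varpi$ and all $w_i\in W$.
\end{enumerate}
The $\theta_i$ may be very far from regular. For generic $\bth$, the monodromy of a Fuchsian system is an irreducible homomorphism $\rho:\pi_1(\PP^1-D)\to G$ which sends a loop around $z_i$ into the conjugacy class $C_i$ of $\exp(-2\pi\sqrt{-1}\,\theta_i)$. Our question is the converse. {\em Is a general homomorphism with local monodromy in the classes $C_i$ the monodromy of a Fuchsian system with exponents $\bth$?}

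This is the generic form of Hilbert's twenty-first problem with prescribed exponents. It is also the basic comparison between the additive and the multiplicative Deligne--Simpson problems. For $\GL_n$, Bolibruch and Kostov showed that every irreducible $\rho$ comes from a Fuchsian system if one is free to shift the exponents by integers (see \cite{ab}). For fixed generic exponents the answer in type $A$ is positive. Indeed the two Deligne--Simpson problems are then solvable simultaneously, by Crawley-Boevey \cite{cb1,cb2} and Crawley-Boevey--Shaw \cite{cbs}, and the character variety is connected, by Hausel--Letellier--Rodriguez-Villegas \cite{hlrv}. These proofs rest on quivers and on the characters of $\GL_n(\mathbb F_q)$. For general $G$ the local Riemann--Hilbert correspondence is worked out by Boalch \cite{boalch}, but we know of no answer to the global question outside type $A$.

By (G1), monodromy identifies the homomorphisms $\rho$ as above, analytically in families, with the pairs $(E,\nabla)$ of a $G$-bundle on $\PP^1$ and a logarithmic connection with residues in the $O_i$ (cf.\ \cite{boalch}). Let $\cM_1$ be the moduli stack of such pairs. Fuchsian systems form the open substack where $E$ is trivial. So the issue is whether $\cM_1$ can have a component on which $E$ is nowhere trivial. Following \cite{jm}, call an irreducible $\rho$, or the corresponding connection, {\em good} if its centralizer is the centre of $G$. Every $\rho$ with Zariski dense image is good.

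\begin{thm}\label{mt}
The following are equivalent.
\begin{enumerate}
\item For every $D$ and every generic $\bth$, each good connection in $\cM_1$ is a limit of Fuchsian systems with exponents $\bth$.
\item $G$ is of type $A_n$, $C_n$, $D_n$, $E_6$, $E_7$, $E_8$ or $G_2$.
\end{enumerate}
\end{thm}

In type $B_n$ the failure can be measured exactly. We use the standard coordinates on $\tfr$.

\begin{thm}\label{spin}
Let $G=\Spin(2n+1)$ with $n\geq2$, let $s=3$, and let
\[
\theta_1=(a,\dots,a),\qquad\theta_2=(b,\dots,b),\qquad\theta_3=(c_1,\dots,c_n)
\]
with $a,b,c_1,\dots,c_n$ very general. Then $\cM_1$ has exactly $2^{n-1}$ points, all of them good, and exactly $\binom{n}{\lfloor n/2\rfloor}$ of them are Fuchsian systems.
\end{thm}

Thus three of the four solutions are Fuchsian for $\Spin(7)$, and the proportion tends to zero as $n$ grows. In the following two situations no hypothesis on the centralizer is needed.

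\begin{thm}\label{all}
Let $\bth$ be generic. If $G=\Sp(2n)$, or if $G$ is arbitrary and two of the $\theta_i$ are regular, then Fuchsian systems are dense in the whole of $\cM_1$.
\end{thm}

\subsection{Some remarks on the method}
One cannot prove Theorem \ref{mt} by showing that $\cM_1$ is connected for all $G$, as Theorem \ref{spin} makes clear. We work inside one component at a time. The component is first traded for a component of a stack of Higgs bundles with the same general underlying bundle. Hecke modifications along the eigendirections of the Higgs field can always make that bundle trivial, but they may change the component. The change is controlled by the roots that vanish somewhere on the Higgs field. If their {\em coroots} generate the coroot lattice, there is no change. On the other hand, the component contains a good connection exactly when these {\em roots} generate the root lattice. The two conditions coincide in the simply laced case, and the counterexamples come from the difference between them.

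Lowering the instability of a bundle by modifications at general points goes back to Mumford's work on Prym varieties \cite{mumford}. The relation of the two lattices to components and automorphisms in a Hitchin fibre is familiar from Donagi--Gaitsgory \cite{dg}, Donagi--Pantev \cite{dp} and Ng\^o \cite{ngo}. We prove directly the form of it that we need, since our residues are not regular. For types $D$, $E$ and $G_2$ we make no claim about components that contain no good connection, beyond Theorem \ref{all}.

\subsection{Layout}
Connections and Higgs fields are compared in \S\ref{stacks}. In \S\ref{mtsection} we deduce Theorem \ref{mt} from the results of the later sections. The vanishing roots are studied in \S\ref{vanishing} and the Hecke modifications in \S\ref{hecke}. The counterexamples occupy \S\ref{spinsection} and \S\ref{f4section}, and Theorem \ref{all} is proved in \S\ref{deformation}.

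\section{The moduli stacks $\cM_0$ and $\cM_1$}\label{stacks}

\subsection{Notation}
Let $R$ be the root system, $Q$ the root lattice and $Q^\vee$ the coroot lattice. Let $K$ be the canonical bundle of $\PP^1$ and $F=\CC(z)$ its function field. For $\mu\in Q^\vee$, let $\cO(\mu)$ be the $G$-bundle induced from $T$ whose root subbundles have degrees $\alpha(\mu)$. By Grothendieck's theorem, every $G$-bundle is $\cO(\mu)$ for a unique dominant $\mu$, its {\em type}. Let $\tilde\alpha$ be the highest root. No non-zero element of $Q^\vee$ is minuscule, so
\begin{equation}\label{two}
\tilde\alpha(\mu)\geq2\quad\text{for every dominant }\mu\in Q^\vee-\{0\}.
\end{equation}
We normalize the invariant form on $Q^\vee$ by $|\tilde\alpha^\vee|^2=2$. ``Very general'' means outside a countable union of proper closed subsets. From now on $\bth$ is generic.

For $\hbar\in\{0,1\}$, let $\cM_\hbar$ be the stack of $G$-bundles with a logarithmic $\hbar$-connection whose residue $\xi_i$ at $z_i$ lies in $O_i$. A point of $\cM_0$ is thus a Higgs bundle $(E,\Phi)$ with $\Phi\in H^0(\ad E\otimes K(D))$.

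Let $\lfr_i$ be the centralizer of $\theta_i$, and choose a parabolic subalgebra $\pfr_i=\lfr_i\oplus\nfr_i$. Let $\cB$ be the stack of parabolic bundles, that is, of $G$-bundles with a flag of type $\pfr_i$ at each $z_i$. A residue $\xi_i=\Ad(g)\theta_i$ determines the flag $\Ad(g)\pfr_i$, and the residues giving the flag $\pfr_i$ are the elements of $\theta_i+\nfr_i$. So we have morphisms
\[
\cM_0\xrightarrow{\ p_0\ }\cB\xleftarrow{\ p_1\ }\cM_1 .
\]
For a parabolic bundle, let $\ad^{\pfr}E$ and $\ad^{\nfr}E$ be the sheaves of sections of $\ad E$ with values in $\pfr_i$, respectively $\nfr_i$, at each $z_i$. The deformations of a point $(E,\nabla)$ of $\cM_\hbar$ are governed by the complex
\[
C^\bullet=\bigl[\ad^{\pfr}E\xrightarrow{\ \nabla\ }\ad^{\nfr}E\otimes K(D)\bigr],
\]
which is its own Serre dual (cf.\ \cite{br}).

\begin{lem}\label{smooth}
No point of $\cM_\hbar$ has an invariant reduction to a proper parabolic subgroup. The stack $\cM_\hbar$ is a smooth Deligne--Mumford stack of pure dimension $2\dim\cB$, and its tangent bundle is self-dual.
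\end{lem}

\begin{proof}
An invariant reduction to the maximal parabolic attached to $\varpi$ gives a line bundle with an $\hbar$-connection whose residues are of the form $\varpi(w_i\theta_i)$. Their sum is an integer, contrary to (G2).

Let $\psi\neq0$ be a section of $\ad E$ killed by $\nabla$. Its eigenvalues are constant. Its semisimple part defines an invariant parabolic reduction at the generic point, and if that part is zero then the Jacobson--Morozov parabolic of $\psi$ does. Such a reduction extends over $\PP^1$. Hence $\HH^0(C^\bullet)=0$, and $\HH^2(C^\bullet)=0$ by duality. The rest follows from duality and Riemann--Roch.
\end{proof}

In particular connected components and irreducible components are the same. We call a component {\em Fuchsian} if its underlying bundle is trivial at some point, and hence on a dense open subset.

\subsection{Matching the components}
The first step below is the criterion of Weil and Atiyah, in the parabolic form used for $\GL_n$ in \cite{cb2}.

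\begin{prop}\label{match}
There is a bijection $\cZ_0\leftrightarrow\cZ_1$ between the components of $\cM_0$ and those of $\cM_1$ with the following properties.
\begin{enumerate}
\item $\cZ_1$ is Fuchsian if and only if $\cZ_0$ is.
\item $\cZ_1$ contains a good connection if and only if the general point of $\cZ_0$ has only central automorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that a parabolic bundle lies in the image of $p_\hbar$ if and only if every element of $H^0(\ad^{\pfr}E)$ is nilpotent. If some element is not, the automorphism group contains a $\GG_m$. It has a fixed point on the affine space of compatible $\hbar$-connections, unless that space is empty. A fixed point would contradict Lemma \ref{smooth}.

For the converse write $E=\cO(\mu)$. This bundle has a connection whose only pole is at $z_1$, with residue $-\mu$. By Serre duality, a compatible $\hbar$-connection exists if
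\[
\hbar\,(\mu,\psi(z_1))+\sum_i(\theta_i,\psi(z_i))=0\qquad\text{for all }\psi\in H^0(\ad^{\pfr}E).
\]
Here $(\theta_i,\cdot)$ is a character of the parabolic subalgebra at $z_i$, and $(\mu,\cdot)$ is a character of the Harder--Narasimhan parabolic subalgebra, which contains all global sections. Characters vanish on nilpotent elements, so the claim follows.

Thus $p_0$ and $p_1$ have the same image. Stratify it by irreducible locally closed substacks $Z$ on which the type of $E$ and $h^1(\ad^{\pfr}E)$ are constant. Both $p_0^{-1}(Z)$ and $p_1^{-1}(Z)$ are affine bundles of rank $h^1(\ad^{\pfr}E)$ over $Z$. The components of $\cM_\hbar$ are the closures of those $p_\hbar^{-1}(Z)$ that have dimension $2\dim\cB$. This gives the bijection and (1).

Let $\tau$ be an automorphism of a point of $\cM_\hbar$, and let $N\subset\ad E$ be the sum of its eigenbundles with eigenvalue $\neq1$. By Riemann--Roch, the corresponding summand of the tangent space $\HH^1(C^\bullet)$ has dimension
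\begin{equation}\label{normal}
\sum_i\rk\bigl(\ad\xi_i|_{N}\bigr)-2\rk N .
\end{equation}
So $\tau$ belongs to the generic automorphism group of the component if and only if \eqref{normal} is zero. This number depends only on $\tau$ and the parabolic bundle. Now let $\tau$ be a non-central automorphism of a general point of $\cZ_\hbar$. Averaging gives a $\tau$-invariant $(1-\hbar)$-connection on the same parabolic bundle. It lies in $\cZ_{1-\hbar}$, and \eqref{normal} vanishes for it. Hence the generic automorphism group is central on $\cZ_0$ if and only if it is central on $\cZ_1$. Since good homomorphisms form an open set \cite[\S1]{jm}, we get (2).
\end{proof}

\section{The main theorem}\label{mtsection}

We first state what will be proved in \S\ref{vanishing} and \S\ref{hecke}. Let $\cZ_1$ be a component of $\cM_1$, and let $(E,\Phi)$ be a very general point of $\cZ_0$. Then $\Phi$ is holomorphic and regular semisimple on a Zariski open set $U\subset\PP^1-D$. Fix $u\in U$, and identify $R$ with the set of roots of the centralizer of $\Phi(u)$. Each $\alpha\in R$ gives a multivalued $1$-form $\alpha(\Phi)$ on $U$, and $\pi_1(U,u)$ acts on $R$ through $W$. We call $\alpha$ a {\em vanishing root} if some branch of $\alpha(\Phi)$ vanishes at a point of $\PP^1-U$; see Definition \ref{defvan}. Let $\Rv$ be the set of vanishing roots.

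\begin{prop}\label{key}
With this notation the following hold.
\begin{enumerate}
\item If the coroots of the elements of $\Rv$ generate $Q^\vee$, then $\cZ_1$ is Fuchsian.
\item The set $\Rv$ has full rank. It generates $Q$ if and only if $\cZ_1$ contains a good connection.
\item Let $\Psi\subset R$ be stable under monodromy, and let $m_i$ be the number of $\alpha\in\Psi$ for which $\alpha(\Phi)$ has a pole at $z_i$. Then $\Psi\cap\Rv=\emptyset$ if and only if $\sum_im_i=2|\Psi|$.
\end{enumerate}
\end{prop}

If $\Psi$ is stable under all of $W$, then $m_i$ is simply the number of $\alpha\in\Psi$ with $\alpha(\theta_i)\neq0$.

\begin{proof}[Proof of Theorem \ref{mt}]
Let $\cZ_1$ be a component containing a good connection, so that $\Rv$ generates $Q$. If $G$ is simply laced, the coroots of $\Rv$ generate $Q^\vee$, and $\cZ_1$ is Fuchsian by Proposition \ref{key}(1). Type $C_n$ is covered by Theorem \ref{all}.

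Let $G$ be of type $G_2$. The lattices generated by $\Rv$ and by its coroots do not change if we replace $\Rv$ by the root subsystem $R'$ that it generates under reflections. Neither the long $A_2$ nor $A_1\times A_1$ generates $Q$. So $R'$ is either $R$ or the set of short roots. In the first case we are done. In the second, apply Proposition \ref{key}(3) to the six long roots to get $\sum m_i=12$. Each $m_i$ is $4$ or $6$, and $s\geq3$, so every $m_i$ is $4$. Thus each $\theta_i$ is killed by a long root. The long roots are the Weyl conjugates of a fundamental weight, so this contradicts (G2).

Finally, statement (1) of the theorem fails in type $B_n$, $n\geq3$, by Theorem \ref{spin}, because $\binom n{\lfloor n/2\rfloor}<2^{n-1}$. It fails in type $F_4$ by Proposition \ref{f4}.
\end{proof}

Passing to monodromy, we obtain the following.

\begin{Cor}
Suppose that $G$ is not of type $B_n$ $(n\geq3)$ or $F_4$, and let $\bth$ be generic. Outside a nowhere dense closed analytic subset, every good solution of $g_1\cdots g_s=1$ with $g_i\in C_i$ is the monodromy of a Fuchsian system with exponents $\bth$. Monodromy induces a bijection between the components of the space of good solutions of $\xi_1+\dots+\xi_s=0$, $\xi_i\in O_i$, and the components of the space of good solutions of $g_1\cdots g_s=1$, $g_i\in C_i$.
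\end{Cor}

\section{Vanishing roots of a very general Higgs field}\label{vanishing}

\subsection{The local form}
Let $(E,\Phi)\in\cM_0$ and $z\in\PP^1$, with local coordinate $t$. Put $\theta_z=\theta_i$ if $z=z_i$, and $\theta_z=0$ otherwise.

\begin{lem}\label{local}
There are a Levi subgroup $M_z\supset T$, with $\theta_z$ central in its Lie algebra $\mfr$, and a holomorphic trivialization of $E$ near $z$ in which
\begin{equation}\label{form}
\Phi=\theta_z\frac{dt}t+\bigl(Z(t)+Y(t)\bigr)\,dt .
\end{equation}
Here $Z(t)$ lies in the centre of $\mfr$, $Y(t)\in[\mfr,\mfr]$, and $Y(0)$ is nilpotent. Moreover $\mfr$ is the common centralizer of $\theta_z$ and $Z(0)$.
\end{lem}

\begin{proof}
If $\lfr$ is the centralizer of the semisimple part of $x\in\gfr$, the action map $G\times\lfr\to\gfr$ is submersive at $(1,x)$. Applied to $t\Phi/dt$, this brings $\Phi$ to the form $\theta_z\,dt/t+X(t)\,dt$ with $X(t)$ in the centralizer of $\theta_z$. Now apply it again to $X(t)$, inside that centralizer.
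\end{proof}

The derived group $M_z'$ is simply connected. Consider the affine Springer fibre
\[
\cS_z=\bigl\{g\in M'_z((t))/M'_z[[t]]\ :\ \Ad(g^{-1})Y\in[\mfr,\mfr][[t]]\bigr\}.
\]
Modifying $E$ at $z$ by a point of $\cS_z$ does not change the polar part of \eqref{form}. So we have a morphism $\cS_z\to\cM_0$ which sends the base point to $(E,\Phi)$.

\subsection{Absence of rational curves}

\begin{lem}\label{norational}
Let $(E,\Phi)$ be a very general point of a component of $\cM_0$. Then $\Phi$ is generically regular semisimple, and $\cS_z$ is a single point for every $z\in\PP^1$.
\end{lem}

\begin{proof}
Consider the morphisms $f:\PP^1\to\cM_0$ on which the determinant of the cohomology of $\ad E$ has non-zero degree. They form countably many families of finite type. Suppose that one family dominates a component. By generic smoothness, $f^*T\cM_0$ is generically generated by global sections for a general member $f$. It is also self-dual, so it is trivial. Then $df:\cO(2)\to f^*T\cM_0$ vanishes and $f$ is constant, which is absurd. So no such curve passes through a very general point.

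The determinant of cohomology has non-zero degree on every non-constant complete curve in the affine Grassmannian. Hence there is no non-constant $\PP^1$ of modifications of $E$ at a point which passes through $E$ and along which $(E,\Phi)$ stays in $\cM_0$.

Suppose that $\Phi$ is not generically regular semisimple. Near a general point there is then a holomorphic nilpotent $n(t)$ commuting with $\Phi$, with $n(0)\neq0$. The modifications by $\exp(c\,n(t)/t)$, $c\in\CC$, together with their limit at $c=\infty$, form a curve of the forbidden kind.

For the second assertion we use the argument of Kazhdan--Lusztig \cite[\S4]{kl}. Every point of $\cS_z$ lifts to an Iwahori subalgebra containing $Y$. Since $Y$ is topologically nilpotent, it lies in the pro-nilpotent radical of each Iwahori subalgebra that contains it. If it lies in two of them, it lies in every member of a minimal gallery between them. If it lies in two adjacent ones, it lies in the radical of the minimal parahoric that they generate, and so in the whole $\PP^1$ of Iwahori subalgebras of that parahoric. Thus any two points of $\cS_z$ are joined by a chain of rational curves in $\cS_z$. It follows that $\cS_z$ is one point.
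\end{proof}

\subsection{Vanishing roots}
Suppose that $\Phi$ is generically regular semisimple, and let $U$ be the set of $z\notin D$ with $M_z=T$. Over $U$ the centralizer of $\Phi$ is a family of maximal tori. Their cocharacter lattices form a local system $\cQ$ with fibre $\cQ_u=Q^\vee$.

Let $z\notin U$. By \eqref{form}, the functions $\alpha(\Phi)/dt$ tend to zero at $z$ exactly for the roots $\alpha$ of $M_z$. Each of the others has a finite non-zero limit, or is asymptotic to a non-zero multiple of $1/t$.

\begin{defi}\label{defvan}
A root $\alpha\in R$ is {\em vanishing} if its transport along some path in $U$ from $u$ to the vicinity of some $z\notin U$ is a root of $M_z$.
\end{defi}

The local monodromy at $z$ lies in the Weyl group of $M_z$. Since $\PP^1$ is simply connected, $\pi_1(U,u)$ is generated by the conjugates of the local loops. Hence
\begin{equation}\label{mono}
\text{the monodromy group is contained in }\langle s_\alpha:\alpha\in\Rv\rangle .
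\end{equation}

\begin{proof}[Proof of Proposition \ref{key}(3)]
The product $\prod_{\alpha\in\Psi}\alpha(\Phi)$ is a non-zero rational section of $K^{|\Psi|}$, so its divisor has degree $-2|\Psi|$. Its order is at least $-m_i$ at $z_i$ and at least $0$ elsewhere. Equality holds everywhere exactly when $\Psi$ contains no vanishing root.
\end{proof}

This proof and \eqref{mono} apply to every generically regular semisimple Higgs field, very general or not.

\begin{proof}[Proof of Proposition \ref{key}(2)]
Let $\tau\in\Hom(Q,\CC^*)$ be trivial on $\Rv$. View $\tau$ as an element of the maximal torus of the adjoint group. It is fixed by $s_\alpha$ whenever $\alpha(\tau)=1$. So by \eqref{mono} it defines an automorphism of $(\ad E,\Phi)$ over $U$. Near $z\notin U$, in the trivialization of Lemma \ref{local}, this automorphism is a constant central element of the image of $M_z$. Hence it extends over $\PP^1$, and it lifts to $E$ because $\PP^1$ is simply connected. Automorphism groups are finite, so $\Rv$ has full rank. If $\Rv$ does not generate $Q$, we get a non-central automorphism of a very general point of $\cZ_0$. By Proposition \ref{match}, $\cZ_1$ then has no good point.

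Conversely, let $\tau$ be a non-central automorphism of our very general point. Over $U$ it is a locally constant section of the centralizer of $\Phi$. The set $\Psi=\{\alpha:\alpha(\tau)\neq1\}$ is non-empty and stable under monodromy. The vanishing of \eqref{normal} says that $\sum m_i=2|\Psi|$. By part (3), $\tau$ is trivial on $\Rv$, so $\Rv$ does not generate $Q$.
\end{proof}

\section{Hecke modifications along the Higgs field}\label{hecke}

We keep the assumption that $\Phi$ is generically regular semisimple. Near $p\in U$, the Higgs field reduces $E$ to a maximal torus. For $\kappa\in\cQ_p$, let $E(\kappa p)$ be the modification of this torus bundle by $\kappa$ at $p$. It twists the local root subbundle of $\gamma$ by $\cO(\gamma(\kappa)p)$. The field $\Phi$ stays holomorphic at $p$, so $(E(\kappa p),\Phi)\in\cM_0$. These modifications commute, vary holomorphically with $p$, and add up when points collide.

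\begin{lem}\label{descent}
A finite sequence of such modifications makes $E$ trivial.
\end{lem}

\begin{proof}
Let $E=\cO(\mu)$ with $\mu\neq0$ dominant, and take the reduction of $E$ of degree $\mu$ to the standard Borel subgroup. Let $e\subset\ad E$ be the highest root subbundle, and let $p\in U$. The line $e(p)$ is a point of the projective variety of long root lines. Under the torus centralizing $\Phi(p)$, the closure of its orbit contains a fixed point, which is a long root space $\gfr_\beta$. So $e(p)$ has a non-zero component in $\gfr_\beta$.

Put $E'=E(-\beta^\vee p)$. The Borel reduction extends to $E'$, with some degree $\mu+\nu$. By the relation between the Iwasawa and Cartan decompositions \cite[Theorem 3.2]{mv}, $\nu$ lies in the convex hull of $W\beta^\vee$. In particular $|\nu|^2\leq2$. A local generator of $e$ has a double pole as a section of $\ad E'$, so $\tilde\alpha(\nu)=-2$. Together these force $\nu=-\tilde\alpha^\vee$.

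A bundle with a Borel reduction of degree $\mu-\tilde\alpha^\vee$ degenerates to $\cO(\mu-\tilde\alpha^\vee)$. So the type $\mu'$ of $E'$ lies in the convex hull of $W(\mu-\tilde\alpha^\vee)$. By \eqref{two},
\[
|\mu'|^2\leq|\mu|^2-2\tilde\alpha(\mu)+2\leq|\mu|^2-2 .
\]
We conclude by induction on $|\mu|^2$.
\end{proof}

\begin{lem}\label{annihilate}
Let $(E,\Phi)$ be as in Lemma \ref{norational}, let $E'$ be obtained from $E$ by modifications at points of $U$, and let $\alpha\in\Rv$. Then $(E'(\alpha^\vee u),\Phi)$ and $(E',\Phi)$ lie in the same component of $\cM_0$.
\end{lem}

\begin{proof}
Move the point of modification from $u$ along a path as in Definition \ref{defvan}. This does not change the component. We arrive at $E'(\alpha^\vee p)$, where $p$ is close to some $z\notin U$ and $\alpha$ is a root of $M_z$. Near $z$ we have $E'=E$.

In the trivialization of Lemma \ref{local}, $E'(\alpha^\vee p)$ is given by a point $g_p$ of the affine Grassmannian of $M'_z$ at $p$, for which $Y$ stays holomorphic. The points $g_p$ lie in a family of Schubert varieties which is proper over the disc. So they have a limit point $g$ as $p\to z$. The condition that $Y$ stays holomorphic is closed, so $g\in\cS_z$. By Lemma \ref{norational}, $g$ is the base point. Hence $(E',\Phi)$ is a limit in $\cM_0$ of the points $(E'(\alpha^\vee p),\Phi)$.
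\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(1)]
By Lemma \ref{descent}, some $E(\kappa_1p_1+\dots+\kappa_rp_r)$ is trivial. Moving all the $p_j$ to $u$ inside $U$, we see that $E(\kappa u)$ lies in a Fuchsian component for some $\kappa\in Q^\vee$. The set $\Rv$ is stable under $\alpha\mapsto-\alpha$, so by hypothesis $\kappa$ is a sum of coroots of vanishing roots. Remove them one at a time by Lemma \ref{annihilate}. This shows that $E(\kappa u)$ lies in $\cZ_0$. So $\cZ_0$ is Fuchsian, and so is $\cZ_1$ by Proposition \ref{match}.
\end{proof}

\section{Odd spin groups and the proof of Theorem \ref{spin}}\label{spinsection}

The exponents of Theorem \ref{spin} are generic, because each $\varpi(w\theta_3)$ is a non-zero linear form in $c_1,\dots,c_n$. Moreover
\[
\dim\cB=2\cdot\tfrac{n(n+1)}2+n^2-n(2n+1)=0 .
\]
So the components of $\cM_\hbar$ are points, and by Proposition \ref{match} we may count Higgs bundles instead of connections. We first count those for $\SO(2n+1)$. They are the pairs $(V,X)$ of an orthogonal bundle of rank $2n+1$ and a skew map $X:V\to V\otimes K(D)=V(1)$ with the prescribed residues. Choose the coordinate so that $z_1=0$ and $z_2=\infty$, and regard sections of $\cO(d)$ as polynomials of degree at most $d$.

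\subsection{The spectral curve}
Write $\det(x-X)=x\prod_k(x^2-y_k)$, where the $y_k$ are algebraic functions. Let $q_k\in H^0(K(D)^2)=H^0(\cO(2))$ be the quadratic differential with leading coefficients $a^2,b^2,c_k^2$ at $z_1,z_2,z_3$.

Near $z_1$, split off the rank one summand of $V$ on which the residue is zero. On its complement $X^2-q_1$ vanishes at $z_1$, since the residue is semisimple. The same holds at $z_2$. So the $j$-th elementary symmetric function of the $y_k-q_1$ is a section of $\cO(2j)$ which vanishes to order $j$ at both $0$ and $\infty$. It is therefore a constant multiple of $z^j$, and each $y_k-q_1$ is a constant multiple of $z$. Evaluating at $z_3$, we get $y_k=q_k$ after renumbering.

Rescaling $z$ and the trivialization of $\cO(1)$, we may write
\[
q_k=z^2+d_kz+1
\]
with distinct $d_k\neq\pm2$. Let $p_k$ and $p_k^{-1}$ be the zeros of $q_k$. These $2n$ points are distinct and lie outside $D$. The difference $q_k-q_l$ has only simple zeros, at $z_1$ and $z_2$. It follows that the vanishing roots are exactly the short roots $\pm\varepsilon_k$. These generate $Q$, so every point of $\cM_1$ is good by Proposition \ref{key}(2).

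\subsection{Classification}
Consider the subbundles $V_0=\ker X$ and $V_k=\ker(X^2-q_k)$, which are mutually orthogonal. Away from the points $p_k^{\pm1}$ we have $V=V_0\oplus\bigoplus_kV_k$. At $z_1$ this is because $(X^2-q_1)/z$ has the distinct eigenvalues $d_k-d_1$ on the rank $2n$ summand above, and similarly at $z_2$.

Near a zero $p$ of $q_k$, the $V_l$ with $l\neq0,k$ split off and leave an orthogonal bundle of rank three. On it $X$ is the cross product with a vector whose squared length has a simple zero at $p$. This vector is non-zero at $p$, it generates $V_0$, and $V_k$ is its orthogonal complement. So the discriminants of $V_0$ and $V_k$ have simple zeros at $p$, and $V_0\oplus V_k$ has colength one there.

Put $\Pi=\prod_kq_k$. We conclude that $V_0=\cO(-n)v_0$ with $(v_0,v_0)=\Pi$, and that $\deg V_k=-1$. Now $V_k$ is the direct image of a line bundle on the smooth conic $x^2=q_k$. It has Euler characteristic $1$, so this line bundle is trivial. Hence
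\[
V_k=\cO\,v_k\oplus\cO(-1)\,Xv_k,\qquad(v_k,v_k)=1,\quad(v_k,Xv_k)=0,\quad(Xv_k,Xv_k)=-q_k .
\]
Each of $v_0,\dots,v_n$ is determined up to sign. The bundle $V$ is obtained from $V_0\oplus\bigoplus V_k$ by adjoining, at each zero $p$ of each $q_k$, a vector
\begin{equation}\label{glue}
\frac{v_0+r_pXv_k}{z-p},\qquad\text{where}\quad r_p^2=\prod_{l\neq k}q_l(p)=p^{\,n-1}\prod_{l\neq k}(d_l-d_k).
\end{equation}
The condition on $r_p$ says that the form has no pole on this vector. Conversely, every choice of the square roots $r_p$ gives an orthogonal bundle preserved by $X$, with the required residues.

By \eqref{glue} there are signs $\epsilon_k=\pm1$ with
\[
r_{p_k}=\epsilon_k\,p_k^{\,n-1}\,r_{1/p_k}.
\]
Changing the sign of $v_k$ changes both $r_{p_k}$ and $r_{1/p_k}$, and changing the sign of $v_0$ changes all the $r_p$. So the Higgs bundles are classified by $\epsilon\in\{\pm1\}^n$.

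\subsection{The underlying bundles}
The bundle $V$ is contained in the dual of $V_0\oplus\bigoplus V_k$. So a section of $V(-1)$ has the form
\[
\frac{g\,v_0}{\Pi}+\sum_k\beta_k\frac{Xv_k}{q_k},\qquad\deg g\leq n-1,\quad\beta_k\in\CC .
\]
By \eqref{glue}, such an expression lies in $V(-1)$ exactly when $\beta_k=g(p)/r_p$ at both zeros $p$ of $q_k$, for every $k$. Put $g^*(z)=z^{n-1}g(1/z)$. Eliminating the $\beta_k$ gives
\[
H^0(V(-1))=\{g:\ \deg g\leq n-1,\ \ g(p_k)=\epsilon_k\,g^*(p_k)\text{ for all }k\}.
\]

Write $g=g_++g_-$ with $g_\pm^*=\pm g_\pm$. The condition is $g_-(p_k)=0$ if $\epsilon_k=1$, and $g_+(p_k)=0$ if $\epsilon_k=-1$. The spaces of the $g_+$ and of the $g_-$ have dimensions $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. If $g_\pm$ vanishes at $p_k$, it also vanishes at $1/p_k$, and for odd $n$ every $g_-$ vanishes at $\pm1$. So a non-zero element of either space vanishes at fewer of the $p_k$ than the dimension of that space. The conditions therefore have maximal rank. If $j$ of the $\epsilon_k$ are equal to $1$, we get
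\[
h^0(V(-1))=\max\bigl(0,\lfloor n/2\rfloor-j\bigr)+\max\bigl(0,\lceil n/2\rceil-(n-j)\bigr)=\bigl|\,j-\lfloor n/2\rfloor\,\bigr| .
\]

Write $V=\cO\oplus\bigoplus_k\bigl(\cO(\mu_k)\oplus\cO(-\mu_k)\bigr)$ with $\mu_k\geq0$. Then $h^0(V(-1))=\sum\mu_k$. So $V$ lifts to $\Spin(2n+1)$ exactly when this number is even, and the lift of $(V,X)$ is then unique up to isomorphism. This holds for $2^{n-1}$ choices of $\epsilon$. The bundle is trivial exactly when $j=\lfloor n/2\rfloor$. This proves Theorem \ref{spin}.\qed

\section{The group $F_4$}\label{f4section}

We use the coordinates of the subgroup $\Spin(9)\subset F_4$.

\begin{prop}\label{f4}
Let $G$ be of type $F_4$ and $s=3$. Take $\theta_1=(a,a,a,a)$ and $\theta_2=(b,b,b,b)$, with $a$, $b$ and $\theta_3$ very general. Then $\cM_1$ has a component which contains good connections and is not Fuchsian.
\end{prop}

\begin{proof}
The exponents are generic, for the same reason as in \S\ref{spinsection}. Fix $a$ and $b$, and let the third residue vary. Let $\cN$ be the stack of Higgs bundles with residues in $O_1$ and $O_2$ at $z_1$ and $z_2$, and with a regular semisimple residue at $z_3$ for which none of the sums in (G2) is zero. As in Lemma \ref{smooth} we have $\HH^0(C^\bullet)=\HH^2(C^\bullet)=0$, so $\cN$ is smooth over $\tfr/W$. The locus in $\cN$ where the bundle is trivial is open in $[O_1\times O_2/G]$, and so it is irreducible. It is non-empty by Theorem \ref{spin} for $n=4$. We will show that $\cN$ is reducible. A second component of $\cN$ then dominates $\tfr/W$, and gives a non-Fuchsian component of $\cM_0$ for very general $\theta_3$.

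\smallskip
{\em Step 1: the vanishing roots.} Every Higgs field in $\cN$ is generically regular semisimple. Each of $\theta_1,\theta_2$ is killed by $12$ of the $24$ long roots and by $6$ of the $24$ short roots. For the set of long roots we have $\sum m_i=12+12+24=48$. By Proposition \ref{key}(3), all vanishing roots are short.

At a very general point of a component of $\cM_0$, the set $\Rv$ generates a subsystem of rank four in the system $D_4$ of short roots. This subsystem is $D_4$ or $4A_1$. In the second case the other $16$ short roots would form a set stable under monodromy, by \eqref{mono}, with no vanishing root and with $\sum m_i\geq10+10+16>32$. This is impossible. So $\Rv$ generates $Q$, and every component of $\cM_1$ contains good connections.

\smallskip
{\em Step 2: a relative degree.} Let $\Lambda\subset Q^\vee$ be generated by the coroots of the short roots. It is $W$-stable and has index $4$. Reflections in short roots act trivially on $Q^\vee/\Lambda$. So for any point of $\cN$ the local system $\cQ/\Lambda$ is constant, by \eqref{mono}. Call this group $A$.

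Let $(E,\Phi)$ and $(E',\Phi')$ be points of $\cN$ on which the invariant polynomials take the same values. Let $J$ be the centralizer of $\Phi$ over $F$, which is a torus. The isomorphisms between the two pairs over $F$ form a $J$-torsor. This torsor is trivial, since tori over $\CC(z)$ have no $H^1$ \cite{serre}. Choose an isomorphism. At each $z$, Lemma \ref{local} reduces both bundles to $M_z$, and the two reductions agree on the punctured disc. Their relative position has a class in $\pi_1(M_z)$, the quotient of $Q^\vee$ by the coroots of $M_z$. By Step 1 this group maps to $A$. Let $\deg(E/E')\in A$ be the sum of these classes over all $z$.

Changing the isomorphism by $g\in J(F)$ adds the sum of the local classes of $g$. Let $F'/F$ be a Galois extension which splits $J$. The kernel of the norm $\mathrm{Res}_{F'/F}J\to J$ is a torus, so $g$ is the norm of some $g'\in J(F')=Q^\vee\otimes F'^*$. The sum of the local classes of $g$ is the image in $A$ of the degree of the divisor of $g'$, which is zero. So $\deg(E/E')$ is well defined. By construction,
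\begin{equation}\label{shift}
\deg(E(\kappa p)/E')=\deg(E/E')+\kappa .
\end{equation}

\smallskip
{\em Step 3: a base point.} Given $(E,\Phi)\in\cN$, we construct a point $(E^\natural,\Phi^\natural)\in\cN$ from the invariant polynomials of $\Phi$ alone. Let $\rho^\vee\in Q^\vee$ be half the sum of the positive coroots. Kostant's section \cite{kostant} gives a $K(D)$-valued Higgs field $\Phi_0$ on the bundle $\rho^\vee(K(D))$, which is regular at every point and has the same invariants as $\Phi$. Its residue at $z_3$ is conjugate to that of $\Phi$. For $i=1,2$, its residue at $z_i$ is regular with semisimple part $\theta_i$, and must be corrected.

As in Lemma \ref{local}, a holomorphic change of gauge brings $t\Phi_0/dt$ into $\lfr_i$, and then into Kostant's section of $\lfr_i$:
\[
t\Phi_0/dt=\theta_i+tZ(t)+f+\sum_ju_j(t)\,e_j .
\]
Here $Z(t)$ is central in $\lfr_i$, $f$ is the sum of its negative simple root vectors, $e_j$ has height $k_j-1$, and $u_j$ is the value of an invariant of degree $k_j$ of $[\lfr_i,\lfr_i]$. The map from the adjoint quotient of $\lfr_i$ to that of $\gfr$ is \'etale at $\theta_i$. So the $u_j$ agree with the corresponding invariants of $t\Phi/dt$, and \eqref{form} shows that $t^{k_j}$ divides $u_j$. Take positive roots for which $\lfr_i$ is a standard Levi subalgebra, and conjugate by $t^{-\rho^\vee}$. The result is
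\[
\theta_i+t\Bigl(Z(t)+f+\sum_jt^{-k_j}u_j(t)\,e_j\Bigr),
\]
so the residue is now $\theta_i$. These two modifications define $(E^\natural,\Phi^\natural)$.

The gauge at $z_i$ is unique up to a holomorphic element of $G$ centralizing $\Phi_0$. Such an element lies in a bounded subgroup of $J(\CC((t)))$, so it has class zero in the torsion-free group $\pi_1(M_{z_i})$. Hence
\[
\delta(E,\Phi)=\deg(E/E^\natural)\in A
\]
is well defined.

\smallskip
{\em Step 4: conclusion.} Let $k\subset\CC$ be a countable algebraically closed field containing $a$, $b$ and the coordinates of the $z_i$. Steps 2 and 3 can be carried out on formal discs. So the condition $\delta=0$ is preserved by $\mathrm{Aut}(\CC/k)$. Suppose that $\cN$ is irreducible. Its complex points that are generic over $k$ are then conjugate under $\mathrm{Aut}(\CC/k)$, so $\delta$ vanishes either at all of them or at none.

Take such a point $(E,\Phi)$ and a $k$-rational $p\in U$. Each of $E$ and $E(\kappa p)$ is defined over an algebraic extension of a field of definition of the other. So $(E(\kappa p),\Phi)$ is also generic over $k$. It has the same $E^\natural$ as $E$. By \eqref{shift}, $\delta(E(\kappa p),\Phi)$ takes all four values in $A$ as $\kappa$ varies. This is a contradiction, so $\cN$ is reducible. The proposition now follows from Step 1 and Proposition \ref{match}.
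\end{proof}

\section{A deformation argument and the proof of Theorem \ref{all}}\label{deformation}

\begin{lem}\label{commutator}
Let $(E,\Phi)$ be a general point of a component of $\cM_0$. For every $\phi\in H^0(\ad E\otimes K)$ there is a unique $\psi\in H^0(\ad^{\pfr}E)$ with $[\Phi,\psi]=\phi$, and $\psi$ is nilpotent.
\end{lem}

\begin{proof}
The type of $E$ is constant on a dense open subset of the component, which is smooth. So at a general point the Kodaira--Spencer map $\HH^1(C^\bullet)\to H^1(\ad E)$ is zero. Its transpose under Serre duality is the composite
\[
H^0(\ad E\otimes K)\hookrightarrow H^0(\ad^{\nfr}E\otimes K(D))\to\HH^1(C^\bullet).
\]
The kernel of the second map is $[\Phi,H^0(\ad^{\pfr}E)]$, so $\psi$ exists. It is unique because $\HH^0(C^\bullet)=0$. It is nilpotent by the claim in the proof of Proposition \ref{match}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
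By Proposition \ref{match} it is enough to show that $E$ is trivial at a general point $(E,\Phi)$ of each component of $\cM_0$. Suppose that it is not.

Let $G=\Sp(2n)$, and let $V$ be the associated symplectic bundle. We use the classical argument for commutators of rank one (cf.\ \cite{guralnick}). There is a non-zero $v\in H^0(V(-1))$. Since $K=\cO(-2)$, the map $\phi=(v,\cdot)\,v$ is a non-zero section of $\ad E\otimes K$. Write $\phi=[\Phi,\psi]$ as in Lemma \ref{commutator}, and work over $F$. For $x\in\ker\psi$ we have
\[
\psi(\Phi x)=-(v,x)\,v .
\]
If $(v,x)\neq0$, then $v\in\operatorname{im}\psi=(\ker\psi)^\perp$, which is absurd. So $\ker\psi$ is $\Phi$-invariant, and so is its orthogonal complement $\operatorname{im}\psi$. As $\psi$ is nilpotent and non-zero, $\ker\psi\cap\operatorname{im}\psi$ is a non-zero invariant isotropic subspace. This contradicts Lemma \ref{smooth}.

Now let $G$ be arbitrary, with $\theta_1$ and $\theta_2$ regular. By \eqref{two}, $H^0(\ad E\otimes K)\neq0$. If $\phi=[\Phi,\psi]$ lies in this space, then $\psi(z_i)$ commutes with the residue $\xi_i$. Being nilpotent, $\psi$ must vanish at $z_1$ and $z_2$. Let $\eta$ be a non-zero $1$-form whose only poles are simple poles at $z_1$ and $z_2$. Then $\phi\mapsto\psi\otimes\eta$ is an injective endomorphism of $H^0(\ad E\otimes K)$. An eigenvector gives a nilpotent $\psi\neq0$ with $[\Phi,\psi]=c\,\psi\otimes\eta$ for some $c\in\CC$. So $\Phi$ normalizes the line spanned by $\psi$ over $F$, and therefore lies in the Jacobson--Morozov parabolic subalgebra of $\psi$. This again contradicts Lemma \ref{smooth}.
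\end{proof}

\end{document}
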